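\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\title{Graph rigidity from algebraic connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $d$-rigid if, when its vertices are placed generically in $\R^d$, every continuous motion that preserves the edge lengths preserves all distances.
We prove that every sufficiently large graph whose second smallest Laplacian eigenvalue is at least $2d+O(\sqrt{d\log d})$ is $d$-rigid.
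The constant $2$ is best possible, and no assumption is made on the degrees or on the other eigenvalues.
The previous bound for arbitrary graphs was quadratic in $d$.
As applications we obtain conditions for global rigidity, and show that the number of edges is asymptotically the only obstruction to the rigidity of large spectral expanders.
\end{abstract}

\section{Introduction}
All graphs are finite and simple.
We write $n$ for the number of vertices of a graph $G=(V,E)$, $\delta$ for its minimum degree, $N(v)$ for the set of neighbors of $v$, and $e(I,O)$ for the number of edges between disjoint sets $I,O\subset V$.
Logarithms are natural.

A placement $q:V\to\R^d$ is {\bf generic} if its $dn$ coordinates are algebraically independent over $\mathbb{Q}$.
The graph is {\bf $d$-rigid} if every continuous motion of a generic placement that preserves the edge lengths preserves all distances.
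For $n>d$, Asimow and Roth~\cite{AR} showed that this holds if and only if the solutions $z:V\to\R^d$ of
\begin{equation}\label{inf}
(q_a-q_b)\cdot(z_a-z_b)=0\qquad (ab\in E)
\end{equation}
form a space of dimension $\binom{d+1}{2}$, which is the least possible.
In particular a $d$-rigid graph satisfies {\bf Maxwell's bound} $|E|\ge dn-\binom{d+1}{2}$.

Let $A$ be the adjacency matrix of $G$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and let $D$ be the diagonal matrix of degrees.
The eigenvalues of the {\bf Laplacian matrix} $L=D-A$ are written $0=\mu_1\le\mu_2\le\dots\le\mu_n$, and $\mu_2$ is the {\bf algebraic connectivity}.
Fiedler~\cite{Fie} proved that a noncomplete graph has vertex connectivity, and hence minimum degree, at least $\mu_2$.
A graph is $1$-rigid exactly when it is connected, that is, when $\mu_2>0$.
Our subject is the value of $\mu_2$ that forces rigidity in dimension $d$.

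Cioab\u{a}, Dewar and Gu~\cite{CDG} proved that $\delta\ge6$ and $\mu_2>2+\frac{1}{\delta-1}$ imply rigidity in the plane, and asked how large $\mu_2$ can be for a graph that is not rigid there.
For general $d$, Vill\'anyi~\cite{Vil} proved that $d(d+1)$-connected graphs are $d$-rigid.
So $\mu_2>d(d+1)-1$ is sufficient, and we know of no earlier bound of smaller order for arbitrary graphs.

More is known under stronger hypotheses.
Consider a $\Delta$-regular graph and put $\lambda=\max\{|\lambda_2|,|\lambda_n|\}$.
Krivelevich, Lew and Michaeli~\cite{KLM1} showed that it is $d$-rigid if $\Delta\ge\max\{9d\lambda,Cd\log d\}$ for an absolute constant $C$.
In~\cite{KLM2} they proved that random regular graphs of fixed degree $\Delta\ge501d$ are $d$-rigid with high probability.
Recently~\cite{KLM3} they obtained a linear bound for vertex expanders, and showed that $\lambda\le10^{-21}\Delta$ implies rigidity in dimension $\lfloor10^{-6}\Delta\rfloor$.
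They asked whether Maxwell's bound, which allows dimension about $\Delta/2$, is asymptotically the only obstruction for spectral expanders.
For regular graphs of fixed degree $\Delta\ge2d$ with few short cycles, Peled~\cite{Pel} proved that the solution space of (\ref{inf}) has dimension $o(n)$.
Here we show that for all large graphs, regular or not, the threshold for $\mu_2$ is $(2+o(1))d$.

\bigskip
Section~\ref{results} states the results and discusses their sharpness.
Section~\ref{tools} collects the tools for the proofs, which are in Section~\ref{proofs}.
Section~\ref{appls} treats global rigidity and regular graphs, and closes with a conjecture.

\section{Results}\label{results}

Our main result has a parameter $g$, which trades the bound on $\mu_2$ against the bound on $n$.

\begin{theorem}\label{main}
Let $r=d+1\ge1000$, let $g$ be an integer with $8\sqrt{r\log r}\le g\le r$, and put $u=r/g$.
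If
\[
\mu_2\ge 2r+7g\qquad\text{and}\qquad n\ge r^{500u^2\log(16u)},
\]
then $G$ is $d$-rigid.
\end{theorem}

Let $\nu(d)$ be the infimum of the numbers $\nu$ such that all but finitely many graphs with $\mu_2\ge\nu$ are $d$-rigid.

\begin{corollary}\label{thr}
For $d\ge1000$,
\[
2d-1-2\sqrt{2d-2}\ \le\ \nu(d)\ \le\ 2d+57\sqrt{d\log d}.
\]
\end{corollary}

The upper bound is the case $g=\lceil8\sqrt{r\log r}\rceil$ of Theorem~\ref{main}, where $n\ge r^{4r}$ suffices.
For the lower bound, Marcus, Spielman and Srivastava~\cite{MSS} showed that there are infinitely many $(2d-1)$-regular graphs with $\lambda_2\le2\sqrt{2d-2}$.
They have $\mu_2=2d-1-\lambda_2$, and they violate Maxwell's bound as soon as $n>d(d+1)$.

With $g=\lfloor\varepsilon r/8\rfloor$ the condition on $n$ becomes polynomial in $d$.

\begin{corollary}\label{eps}
For every $0<\varepsilon\le1$ there are constants $d_0$ and $C$ such that, for $d\ge d_0$, every graph with $\mu_2\ge(2+\varepsilon)d$ and $n\ge d^C$ is $d$-rigid.
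\end{corollary}

A polynomial lower bound on $n$ cannot be avoided.
The graph $K_{m,m}$ with $m\ge2$ has $\mu_2=m$, but it is not $d$-rigid when $2m<\binom{d+2}{2}$; see \cite{BR,Wh84}.
We do not determine the best exponent $C$.

The proof has three steps.
First we show that a random induced subgraph has few motions.
Then we deduce that every motion of $G$ is given by a single matrix on the neighborhood of each vertex, with a bounded number of exceptional vertices.
Finally we show that, for a nontrivial motion, these matrices produce a separation of $G$ that is too small for the value of $\mu_2$.

\section{Tools}\label{tools}

We begin with a standard inequality for separations that use both vertices and edges (compare~\cite{Fie,CDG}).

\begin{proposition}\label{sep}
If $V$ is the disjoint union of $S$, $I$ and $O$, with $I$ and $O$ nonempty, then
\[
\mu_2\le|S|+e(I,O)\left(\frac1{|I|}+\frac1{|O|}\right).
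\]
\end{proposition}
\begin{proof}
Let $f$ equal $1/|I|$ on $I$, $-1/|O|$ on $O$, and $0$ on $S$.
Its entries sum to zero, and $|f|^2=1/|I|+1/|O|$.
The edges meeting $S$ contribute at most $|S||f|^2$ to $f\T Lf$, and the other edges contribute $e(I,O)|f|^4$.
\end{proof}

It is convenient to write (\ref{inf}) in homogeneous coordinates, where it takes the form used in matrix completion~\cite{SC}.
Put $r=d+1$ and let $p:V\to\R^r$.
A {\bf motion} of $(G,p)$ is a map $x:V\to\R^r$ with
\begin{equation}\label{mot}
p_a\cdot x_b+p_b\cdot x_a=0\qquad(ab\in E).
\end{equation}
It is {\bf tangent} if $p_a\cdot x_a=0$ for all $a$.
It is {\bf linear on} $P\subset V$ if some matrix $M$ satisfies $x_a=Mp_a$ for all $a\in P$.
It is {\bf trivial} if this holds with $P=V$ and a skew-symmetric $M$.

\begin{lemma}\label{hom}
Let $n\ge r$ and let $p$ be generic.
If every tangent motion of $(G,p)$ is trivial, then $G$ is $d$-rigid.
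\end{lemma}
\begin{proof}
Write $p_a=\gamma_a(q_a,1)$ with $\gamma_a\in\R$, so that $q$ is generic in $\R^d$.
For a solution $z$ of (\ref{inf}) put $x_a=\gamma_a(z_a,-q_a\cdot z_a)$.
Then $p_a\cdot x_a=0$ and
$p_a\cdot x_b+p_b\cdot x_a=-\gamma_a\gamma_b(q_a-q_b)\cdot(z_a-z_b)$.
So $z\mapsto x$ is an injective linear map into the space of trivial motions, which has dimension $\binom{d+1}{2}$.
\end{proof}

When $p$ is generic, any $r$ of the vectors $p_a$ form a basis, and a quadratic form that vanishes on $r^2$ of them is zero.
We also need a consequence of Whiteley's picture theorem.
That theorem says in particular the following.
Suppose that $v$ points of $\R^r$ have generic projections to $\R^{r-1}$, and that $s\ge2$ distinct nonvertical hyperplanes are given, each containing one of the points.
Then there are at most $v+rs-(r+1)$ incidences between the points and the hyperplanes.

\begin{theorem}[Whiteley~\cite{Wh89}]\label{pic}
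Let $p$ be generic, let $x:V\to\R^r$, and let $M_1,\dots,M_s$ be distinct $r\times r$ matrices.
Put $F_i=\{a:x_a=M_ip_a\}$.
Then
\[
\sum_{i=1}^s|F_i|-\Big|\bigcup_{i=1}^sF_i\Big|\le rs.
\]
\end{theorem}

To obtain this form, choose $w$ so that the vectors $w\T M_i$ are distinct.
With $p_a=\gamma_a(q_a,1)$ as above, use the points $(q_a,w\cdot x_a/\gamma_a)$ for $a\in\bigcup F_i$, and the graphs of the affine functions $q\mapsto w\T M_i(q,1)$ for which $F_i\ne\emptyset$.

The next statement is a case of the matrix Chernoff inequality.

\begin{theorem}[Tropp~\cite{Tro}]\label{cher}
Let $\Gamma$ be a sum of independent positive semidefinite $r\times r$ matrices of norm at most $R$, with $\E\Gamma=mI$.
Then $\Gamma$ has an eigenvalue below $m/2$ with probability at most $re^{-m/(8R)}$.
\end{theorem}

Put $t=r^{-2}$ and $\rho^2=r/(1-t)$, and note that $\rho^2\le r+1$.
In the {\bf random placement} the vectors $p_a$ are independent.
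Each is zero with probability $t$, and is otherwise uniform on the sphere of radius $\rho$ in $\R^r$.
Then $\E\,p_ap_a\T=I$, so the matrices
\[
Z_a=p_ap_a\T-I
\]
have mean zero.

\begin{lemma}\label{orth}
Let $C$ be a set of $j+1$ vertices.
For each $b\in C$ let $\xi_b\in\R^r$ be a bounded function of the random placement that does not depend on $p_b$.
Then
\[
\E\Big|\sum_{b\in C}Z_b\xi_b\Big|^2\le(r+2j)\sum_{b\in C}\E|\xi_b|^2.
\]
\end{lemma}
\begin{proof}
We have $\E Z_b^2=(\rho^2-1)I$, so $\E|Z_b\xi_b|^2\le r\,\E|\xi_b|^2$.

Let $B$ be a symmetric matrix with Frobenius norm $\|B\|$.
The fourth moments of the sphere give
\[
\E(p_b\T Bp_b)^2=\frac{r}{(1-t)(r+2)}\left(2\|B\|^2+(\tr B)^2\right)\le2\|B\|^2+(\tr B)^2.
\]
Thus $\E(\tr Z_bB)^2\le2\|B\|^2$.
For a scalar function $f$ of $p_b$, take $B=\E fZ_b$.
Then $\|B\|^2=\E(f\tr Z_bB)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{bessel}
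\|\E fZ_b\|^2\le2\,\E f^2.
\end{equation}

Now let $b\ne c$, and fix all vectors other than $p_b$ and $p_c$.
Then $\xi_b$ depends only on $p_c$, and $\xi_c$ only on $p_b$.
Hence
\[
\E(Z_b\xi_b\cdot Z_c\xi_c)=\sum_{h,i,l}\E\big[(\xi_b)_h(Z_c)_{il}\big]\ \E\big[(\xi_c)_l(Z_b)_{ih}\big].
\]
By the Cauchy--Schwarz inequality and (\ref{bessel}), this is at most
$2(\E|\xi_b|^2\,\E|\xi_c|^2)^{1/2}\le\E|\xi_b|^2+\E|\xi_c|^2$.
Average over the fixed vectors and sum over the ordered pairs $(b,c)$.
\end{proof}

As in the Efron--Stein decomposition~\cite{ES}, we say that a random variable has {\bf type $C$} if it depends only on $(p_c)_{c\in C}$ and its average over any one of these vectors is zero.
Constants have type $\emptyset$.
Variables of different types are orthogonal.

\section{Proofs}\label{proofs}

We assume the hypotheses of Theorem~\ref{main} and put
\[
k=2r+7g,\qquad \alpha=g/k,\qquad m_0=r^{144u}.
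\]
Since $k\le9r$, we have $m_0^\alpha\ge r^{16}$.
Complete graphs are $d$-rigid, so we assume that $G$ is not complete.
Then $\delta\ge\mu_2\ge k$.

A {\bf field} is a map $Y$ from $V$ to the real $r\times r$ matrices.
Fields carry the inner product $\langle X,Y\rangle=\sum_a\tr X_a\T Y_a$.
For $S\subset V$, the operator $1_S$ sets a field to zero outside $S$.
Define
\[
(\cL Y)_a=\sum_{b\in N(a)}(Y_a+Y_b\T),\qquad\text{so that}\qquad
\langle Y,\cL Y\rangle=\sum_{ab\in E}\|Y_a+Y_b\T\|^2.
\]
The operator $\cL$ acts as $D-A$ on skew-symmetric fields and as $D+A$ on symmetric fields.
Let $\Pi$ be the orthogonal projection onto the span of its eigenvectors with eigenvalue less than $k-g$.
We have no hypothesis on $D+A$, but these eigenvectors cannot concentrate on a small set.

\begin{lemma}\label{deloc}
For every $S\subset V$, the operator norm of $\Pi1_S$ satisfies $\|\Pi1_S\|^2\le2(|S|/n)^\alpha$.
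\end{lemma}
\begin{proof}
Let $S$ be nonempty and let $Y$ be a unit field supported on $S$.
For a field $X$ write $[X]$ for the vector $(\|X_a\|)_{a\in V}$.
If $\Delta$ is the maximum degree, then $\Delta I-L$ has nonnegative entries, and $[(\Delta I-\cL)X]\le(\Delta I-L)[X]$ entrywise.
Expanding the exponential gives $[e^{-\tau\cL}Y]\le e^{-\tau L}[Y]$ for $\tau\ge0$.
The projection of $[Y]$ onto the constant vectors has squared norm at most $|S|/n$, and $\mu_2\ge k$.
Therefore
\[
\|\Pi Y\|^2\le e^{2\tau(k-g)}\|e^{-\tau\cL}Y\|^2\le e^{2\tau(k-g)}\left(\frac{|S|}{n}+e^{-2\tau k}\right).
\]
Choose $\tau$ with $e^{-2\tau k}=|S|/n$.
\end{proof}

The constant $2$ in our results comes from the next lemma.
Its proof is an iteration in which each step multiplies a squared norm by at most about $2r/k$.
The idea of separating a main term from a smaller perturbation in this way is borrowed from the Fock space bounds for least singular values, as in Haagerup and Thorbj{\o}rnsen~\cite{HT}.

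\begin{lemma}\label{iter}
Let $p$ be the random placement and let $\Xi$ be a fixed unit field.
There are random fields $\Phi$ and $\Psi$ with
\[
\E\|\Phi\|^2\le2g,\qquad \E\|\Psi\|^2\le e^{-g^2/(7r)}+4g(g/n)^\alpha,
\]
such that for every motion $x$ of $(G,p)$ the field $X_a=x_ap_a\T$ satisfies
\[
\langle X,\Xi\rangle=\langle\Pi X,\Phi\rangle+\langle X,\Psi\rangle.
\]
\end{lemma}
\begin{proof}
Let $C\subset V$ with $|C|<g$.
On the fields that vanish on $C$, let $\cL_C$ be the operator $\cL$ of the graph $G-C$, and put
\[
K_C=\cL_C+k\,1_{V\setminus C}\Pi.
\]
For such a field $Y$ we have $\langle Y,\cL_CY\rangle\ge\langle Y,\cL Y\rangle-|C|\|Y\|^2$.
All eigenvalues of $\cL+k\Pi$ are at least $k-g$.
So $K_C$ is symmetric with all eigenvalues at least $k-2g$.

For $Y$ vanishing on $C$ and $b\notin C$, let $U_{C,b}Y$ be the field that equals $Y_a+Y_b\T$ at $a\in N(b)\setminus C$ and is zero elsewhere.
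It vanishes on $C\cup\{b\}$, and
\begin{equation}\label{energy}
\sum_{b\notin C}U_{C,b}Y=\cL_CY,\qquad
\sum_{b\notin C}\|U_{C,b}Y\|^2=2\langle Y,\cL_CY\rangle.
\end{equation}
The number $p_b\T(Y_a+Y_b\T)p_a$ is symmetric in $a$ and $b$.
Multiply (\ref{mot}) by it and sum over the edges of $G-C$.
This gives
\[
0=\sum_{a\notin C}\ \sum_{b\in N(a)\setminus C}x_a\T p_bp_b\T(Y_a+Y_b\T)p_a
=\Big\langle X,\sum_{b\notin C}p_bp_b\T\,U_{C,b}Y\Big\rangle,
\]
where a matrix acts on a field by left multiplication at every vertex.
Since $p_bp_b\T=I+Z_b$, we get
\begin{equation}\label{step}
\langle X,\cL_CY\rangle=-\Big\langle X,\sum_{b\notin C}Z_b\,U_{C,b}Y\Big\rangle.
\end{equation}
This holds for each outcome of $p$, so $Y$ may depend on $p$.

Starting from $\Xi_\emptyset=\Xi$, define recursively
\[
Y_C=K_C^{-1}\Xi_C\quad(|C|<g),\qquad
\Xi_C=-\sum_{b\in C}Z_b\,U_{C-b,b}Y_{C-b}\quad(1\le|C|\le g).
\]
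By induction, $\Xi_C$ and $Y_C$ vanish on $C$ and have entries of type $C$.
Indeed, the operators $K_C$ and $U_{C,b}$ are deterministic, and multiplication by an entry of $Z_b$ turns type $C-b$ into type $C$.

Put $\sigma_j=\sum_{|C|=j}\E\|\Xi_C\|^2$, so $\sigma_0=1$.
Apply Lemma~\ref{orth} to each column at each vertex, and then use (\ref{energy}).
For $j<g$ we obtain
\[
\sigma_{j+1}\le2(r+2j)\sum_{|C|=j}\E\langle Y_C,\cL_CY_C\rangle.
\]
Moreover $\langle Y_C,\cL_CY_C\rangle\le\langle Y_C,K_CY_C\rangle\le\|\Xi_C\|^2/(k-2g)$.
Hence
\[
\sigma_{j+1}\le\frac{2r+4g}{2r+5g}\,\sigma_j\le e^{-g/(7r)}\sigma_j.
\]

Now $\Xi_C=\cL_CY_C+k\Pi Y_C-k1_C\Pi Y_C$.
By (\ref{step}), for $j<g$,
\[
\sum_{|C|=j}\langle X,\Xi_C\rangle=\sum_{|C|=j+1}\langle X,\Xi_C\rangle
+k\sum_{|C|=j}\big(\langle\Pi X,Y_C\rangle-\langle X,1_C\Pi Y_C\rangle\big).
\]
Summing over $j$ gives the required identity with
\[
\Phi=k\sum_{|C|<g}Y_C,\qquad
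\Psi=\sum_{|C|=g}\Xi_C-k\sum_{|C|<g}1_C\Pi Y_C.
\]
In each of these fields the terms have different types.
Therefore
\[
\E\|\Phi\|^2=k^2\sum_{|C|<g}\E\|Y_C\|^2\le\Big(\frac{k}{k-2g}\Big)^2\sum_{j<g}\sigma_j\le\frac{49}{25}\,g\le2g.
\]
By Lemma~\ref{deloc} and $\|1_C\Pi\|=\|\Pi1_C\|$, also $\E\|\Psi\|^2\le\sigma_g+2(g/n)^\alpha\cdot2g$.
\end{proof}

Let $\cP$ be a partition of $V$.
For $W\subset V$ and generic $p$, let $\cM(W)$ be the space of motions of $(G[W],p)$ that are linear on $P\cap W$ for every $P\in\cP$.
Its dimension does not depend on the choice of the generic $p$.
Like Peled~\cite{Pel}, we estimate such a dimension as the trace of a projection.
For us it is essential that the bound is in terms of the number of parts, however large $n$ may be.

\begin{proposition}\label{dim}
Suppose that $\cP$ has $m\ge m_0$ parts, each of size $1$ or at least $r^2$.
Let $W$ be obtained from $V$ by deleting each vertex independently with probability $t$.
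Then $\E\dim\cM(W)\le27r^{-5}m$.
\end{proposition}
\begin{proof}
Let $p$ be the random placement and let $W=\{a:p_a\ne0\}$.
Let $\cX$ be the space of fields $X_a=x_ap_a\T$, where $x$ is a motion of $(G,p)$ that is linear on every part.
Such motions vanish outside $W$, and the edges not contained in $W$ impose no condition on them.
Rescaling $p_a$ and $x_a$ by a common nonzero factor preserves all conditions.
With suitable independent random factors the vectors $p_a$, $a\in W$, become Gaussian, and so they are almost surely generic.
Hence $\dim\cX=\dim\cM(W)$ almost surely.

The space $\cX$ lies in the orthogonal sum of the spaces
\[
\cX_P=\{1_PX:\ X_a=Mp_ap_a\T\text{ for some matrix }M\}\qquad(P\in\cP),
\]
each of dimension at most $r^2$.
Put $\Gamma_P=\sum_{a\in P}p_ap_a\T$.
Call $P$ degenerate if $|P|\ge r^2$ and $\Gamma_P$ has an eigenvalue below $|P|/2$.
By Theorem~\ref{cher} this has probability at most $re^{-r/16}$.
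Let $\cX_1$ consist of the fields in $\cX$ that vanish on all degenerate parts.
Since $r\ge1000$,
\begin{equation}\label{c1}
\E(\dim\cX-\dim\cX_1)\le r^3e^{-r/16}m\le r^{-5}m.
\end{equation}

The trace of the quadratic form $\|\Pi X\|^2$ on $\cX_1$ is at most its trace on $\bigoplus_P\cX_P$.
By Lemma~\ref{deloc} and concavity, this is at most
\[
2r^2\sum_P(|P|/n)^\alpha\le2r^2m^{1-\alpha}\le2r^{-14}m.
\]
So there is a subspace $\cX_2\subset\cX_1$ on which $\|\Pi X\|^2\le r^{-9}\|X\|^2$, with
\begin{equation}\label{c2}
\dim\cX_1-\dim\cX_2\le2r^{-5}m.
\end{equation}

For $P\in\cP$ and $1\le i,j\le r$, let $\Xi^{Pij}$ be the unit field that equals $|P|^{-1/2}e_ie_j\T$ on $P$ and is zero elsewhere.
We claim that every $X\in\cX_1$ satisfies
\begin{equation}\label{frame}
\|1_PX\|^2\le4r\sum_{i,j}\langle X,\Xi^{Pij}\rangle^2.
\end{equation}
This is clear if $P$ is a singleton or degenerate.
Otherwise write $X_a=Mp_ap_a\T$ on $P$.
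The left side equals $\rho^2\tr M\Gamma_PM\T$.
The sum on the right equals $\|M\Gamma_P\|^2/|P|$, which is at least $\frac12\tr M\Gamma_PM\T$.
This proves (\ref{frame}).

Let $Q$ be the orthogonal projection onto $\cX_2$.
Summing (\ref{frame}) over all parts and over an orthonormal basis of $\cX_2$ gives
\[
\dim\cX_2\le4r\sum_{P,i,j}\|Q\Xi^{Pij}\|^2.
\]
For each $\Xi=\Xi^{Pij}$, the norm $\|Q\Xi\|$ is the maximum of $\langle X,\Xi\rangle$ over the unit ball of $\cX_2$.
So Lemma~\ref{iter} gives $\|Q\Xi\|^2\le2r^{-9}\|\Phi\|^2+2\|\Psi\|^2$.
We have $e^{-g^2/(7r)}\le r^{-9}$, and $(g/n)^\alpha\le r^{-15}$ because $n\ge m_0$.
Thus $\E\|\Psi\|^2\le r^{-8}$ and $\E\|Q\Xi\|^2\le6r^{-8}$.
It follows that $\E\dim\cX_2\le24r^{-5}m$.
Adding (\ref{c1}) and (\ref{c2}) completes the proof.
\end{proof}

From now on $p$ is generic.
In view of Lemma~\ref{hom}, we suppose for a contradiction that $x$ is a nontrivial tangent motion of $(G,p)$.
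For a matrix $M$ put
\[
M^*=-M\T,\qquad F(M)=\{a:x_a=Mp_a\}.
\]
Every $a\in F(M)\cup F(M^*)$ satisfies $p_a\T Mp_a=0$, so
\begin{equation}\label{skew}
|F(M)\cup F(M^*)|\ge r^2\quad\text{implies}\quad M=M^*.
\end{equation}
Since $x$ is nontrivial, it follows that $F(M)\cup F(M^*)\ne V$ for every $M$.
Also, if $a\in F(M)$ is adjacent to $v$, then (\ref{mot}) reads $p_a\cdot(x_v-M^*p_v)=0$.
Hence
\begin{equation}\label{absorb}
|N(v)\cap F(M)|\ge r\quad\text{implies}\quad v\in F(M^*).
\end{equation}

Call a vertex $v$ {\bf good} if $x$ is linear on $N(v)$, and {\bf bad} otherwise.
For a good vertex there is a unique matrix $M_v$ with $N(v)\subset F(M_v)$, and $v\in F(M_v^*)$ by (\ref{absorb}).
Divide the good vertices into {\bf classes} $T_1,\dots,T_s$ according to the set $\{M_v,M_v^*\}$, and write $\{M_i,M_i^*\}$ for the set that belongs to $T_i$.
Let $\ell$ be the number of bad vertices.

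In the next proof we restore deleted vertices one at a time and count the drops in dimension.
This is a variant of the random arguments of Lew, Nevo, Peled and Raz~\cite{LNPR} and of Vill\'anyi~\cite{Vil}.

\begin{proposition}\label{few}
We have $s\le\ell<m_0$.
\end{proposition}
\begin{proof}
The class $T_i$ and all its neighbors lie in $F(M_i)\cup F(M_i^*)$, which is not all of $V$.
By Proposition~\ref{sep}, $T_i$ has at least $k$ neighbors outside $T_i$.
So $|F(M_i)\cup F(M_i^*)|\ge|T_i|+k$.
Apply Theorem~\ref{pic} to the at most $2s$ distinct matrices $M_i,M_i^*$.
We get $(n-\ell)+ks\le n+2rs$, and therefore $s\le\ell$.

Next we build a partition $\cP$.
Group the good vertices by the value of $M_v$.
There are at most $2s$ groups, and $x$ is linear on each of them.
Split the groups of size less than $r^2$ into singletons, and let every bad vertex be a singleton.
The number $m$ of parts satisfies
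\[
\ell\le m\le\ell+2sr^2\le3r^2\ell,
\]
and $x\in\cM(V)$.
Suppose that $\ell\ge m_0$, and let $W$ be the random set of Proposition~\ref{dim}.

Call $v\notin W$ {\em useful} if $x$ is not linear on $N(v)\cap W$.
Call it {\em loose} if $W$ contains fewer than $r$ neighbors of $v$ and fewer than $r$ vertices of the part of $v$.
Add the vertices of $V\setminus W$ to $W$ one at a time.
When $v$ is added to the current set $W'$, consider the restriction map
\[
\cM(W'\cup\{v\})\to\cM(W').
\]
Its kernel has dimension at most $r$, and is zero unless $v$ is loose.
A useful vertex has more than $r$ neighbors in $W$, so it is not loose.

We show that the map is not onto when $v$ is useful.
Let $\mathbb{F}$ be the subfield of $\R$ generated by the coordinates of the vectors $p_a$, $a\in W'$.
The space $\cM(W')$ has a basis with entries in $\mathbb{F}$, and so has the space of linear relations $\sum_a\omega_ap_a=0$ supported on $N(v)\cap W'$.
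Take $x'$ and $\omega$ from these bases.
If $x'$ extends to $v$, then (\ref{mot}) gives $p_v\cdot\sum_a\omega_ax'_a=0$.
The coordinates of $p_v$ are linearly independent over $\mathbb{F}$, so $\sum_a\omega_ax'_a=0$.
If the map were onto, every element of $\cM(W')$ would therefore satisfy all these relations, and so would be linear on $N(v)\cap W'$.
This is false for the restriction of $x$.

Thus the dimension drops by at least $1$ at a useful vertex, rises by at most $r$ at a loose vertex, and does not rise at any other vertex.
Consequently
\begin{equation}\label{count}
\#\{\text{useful vertices}\}\le\dim\cM(W)+r\cdot\#\{\text{loose vertices}\}.
\end{equation}
A bad vertex has $r+1$ neighbors on which $x$ is not linear.
So it is useful with probability at least $t(1-t)^{r+1}\ge t/2$.
A vertex that forms a singleton part has at least $2r$ neighbors, so it is loose with probability at most $2^{2r}t^r\le r^{-6}$.
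In a part $P$ with $|P|\ge r^2$, the expected number of loose vertices is at most $|P|2^{|P|}t^{|P|/2}\le r^{-6}$.
Taking expectations in (\ref{count}) and using Proposition~\ref{dim}, we find
\[
\frac{m}{6r^4}\le\frac{t\ell}{2}\le\frac{28m}{r^5}.
\]
This contradicts $r\ge1000$.
\end{proof}

It remains to find a separation that violates Proposition~\ref{sep}.
The classes may have very different sizes, so we first select a scale.

\begin{proof}[Proof of Theorem~\ref{main}]
Call the class $T_i$ {\em large} if $|T_i|\ge r^2$.
For a large class we have $M_i=M_i^*$ by (\ref{skew}), and we put $F_i=F(M_i)$ and $O_i=V\setminus F_i$.
Then $F_i$ contains $T_i$ and all its neighbors.
The set $O_i$ is nonempty, and by (\ref{absorb}) each of its vertices has fewer than $r$ neighbors in $F_i$.
Let $J$ be the set of vertices that lie in no large class.
By Proposition~\ref{few}, $|J|\le2r^2m_0$, and some class has at least $n/(2m_0)\ge r^2$ vertices.

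Put $R=16u$ and $\beta=1/(2u\log R)$.
Then
\[
\beta\le\tfrac14,\qquad R^\beta=e^{1/(2u)}\le1+\tfrac1u,\qquad R^\beta<2.
\]
For $z>0$ let $f(z)$ be the number of large classes of size at least $z$.
Choose $y>0$ maximizing $y^\beta f(y)$, and put $h=f(y)$.
Comparison with the largest class gives $y^\beta m_0\ge(n/(2m_0))^\beta$.
The hypothesis on $n$ implies $n\ge m_0^{3+1/\beta}$, and so
\begin{equation}\label{ybig}
y\ge\tfrac12m_0^2\ge8r^3m_0\ge4r|J|.
\end{equation}
By the choice of $y$ we have $f(z)\le h(y/z)^\beta$ for all $z>0$.
Hence
\begin{equation}\label{scale}
f(y/R)\le R^\beta h,\qquad
\int_0^{y/R}f(z)\,dz\le\frac{hyR^\beta}{(1-\beta)R}\le\frac{hy}{6u}.
\end{equation}
Number the classes so that $T_1,\dots,T_h$ are those of size at least $y$.
Let $\Lambda$ be the set of indices of the large classes of size less than $y/R$.

First suppose $h=1$.
Then $f(y/R)=1$, so every large class other than $T_1$ has its index in $\Lambda$.
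The total size of these classes is at most the integral in (\ref{scale}).
Thus $|O_1|\le|J|+y/6\le y\le|F_1|$.
Since $e(F_1,O_1)\le r|O_1|$, Proposition~\ref{sep} with $S=\emptyset$ gives $\mu_2\le2r$, a contradiction.

Now suppose $h\ge2$.
For $i\le h$ let $S_i$ be the set of vertices of $F_i$ that also lie in $F_j$ for some other large class $T_j$ with $|T_j|\ge y/R$.
Put $I_i=F_i\setminus S_i$.
A vertex that lies in $c\ge2$ of the sets in Theorem~\ref{pic} contributes $c-1\ge c/2$ to the left side there.
So that theorem and (\ref{scale}) give
\begin{equation}\label{pins}
\sum_{i\le h}|S_i|\le2rf(y/R)\le(2r+2g)h.
\end{equation}

Consider an edge $aw$ with $a\in I_i$ and $w\in O_i$.
At most $r|J|$ such edges have $w\in J$.
Otherwise $w$ lies in a large class $T_j$ with $j\ne i$.
Then $a\in F_j$, and $a\notin S_i$ forces $j\in\Lambda$.
The sets $I_1,\dots,I_h$ are pairwise disjoint, so with $I$ denoting their union,
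\[
\sum_{i\le h}e(I_i,O_i)\le hr|J|+\sum_{j\in\Lambda}|T_j||F_j\cap I|.
\]
For $0<z<y/R$, apply Theorem~\ref{pic} to $M_1,\dots,M_h$ together with the matrices $M_j$ for which $j\in\Lambda$ and $|T_j|\ge z$.
Every vertex of $I$ already lies in one of $F_1,\dots,F_h$, so
\[
\sum_{j\in\Lambda,\ |T_j|\ge z}|F_j\cap I|\le rf(z).
\]
Integrate over $z$ and use (\ref{ybig}) and (\ref{scale}).
We obtain
\begin{equation}\label{bars}
\sum_{i\le h}e(I_i,O_i)\le\frac{hy}{4}+\frac{ghy}{6}.
\end{equation}
By (\ref{pins}) and (\ref{bars}) there is an $i\le h$ with
\[
|S_i|+\frac4y\,e(I_i,O_i)\le2r+3g+1<k.
\]
In particular $|S_i|\le y/2$.
The set $I_i$ contains $T_i\setminus S_i$, and $O_i$ contains $T_j\setminus S_i$ for every $j\le h$ with $j\ne i$.
So both sets have at least $y/2$ vertices.
Proposition~\ref{sep} now gives $\mu_2<k$, a contradiction.

Hence every tangent motion is trivial, and $G$ is $d$-rigid by Lemma~\ref{hom}.
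\end{proof}

\section{Applications}\label{appls}

A graph is {\bf globally $d$-rigid} if the edge lengths of a generic placement in $\R^d$ determine that placement up to congruence.
Jord\'an~\cite{Jor}, using a theorem of Tanigawa~\cite{Tan}, showed that every $(d+1)$-rigid graph is globally $d$-rigid.
Deleting a vertex lowers $\mu_2$ by at most $1$~\cite{Fie}.
So Corollary~\ref{eps}, applied with $\varepsilon/2$ in dimension $d+1$, gives the following.

\begin{theorem}
For every $0<\varepsilon\le1$ there are constants $d_0$ and $C$ with the following property.
If $d\ge d_0$, $j\ge0$, $n\ge d^C+j$ and
\[
\mu_2\ge(2+\varepsilon)d+j,
\]
then $G$ is globally $d$-rigid, and remains so after any $j$ vertices are deleted.
\end{theorem}

The matrix $L-(\delta I-A)$ is positive semidefinite, so $\mu_2\ge\delta-\lambda_2$.
This turns our results into conditions on the adjacency spectrum.

\begin{theorem}\label{adj}
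Let $\varepsilon$, $d_0$ and $C$ be as in Corollary~\ref{eps}.
If $d\ge d_0$, $n\ge d^C$ and $\delta-\lambda_2\ge(2+\varepsilon)d$, then $G$ is $d$-rigid.
\end{theorem}

For regular graphs, Maxwell's bound supplies a matching upper bound on the dimension.

\begin{corollary}\label{reg}
Consider a sequence of $\Delta$-regular graphs with $\Delta\to\infty$, $\lambda_2/\Delta\to0$ and $\log n/\log\Delta\to\infty$.
The largest $d$ for which these graphs are $d$-rigid is $(\frac12+o(1))\Delta$.
\end{corollary}

\begin{remark}
{\normalfont
Corollary~\ref{reg} answers the question of Krivelevich, Lew and Michaeli~\cite{KLM3} for degrees $\Delta=n^{o(1)}$.
It needs no bound on $\lambda_n$, so it includes bipartite graphs.
It does not cover degrees that are a fixed power of $n$.}
\end{remark}

Ramanujan graphs satisfy $\lambda_2\le2\sqrt{\Delta-1}$.
By Friedman's theorem~\cite{Fri}, a random $\Delta$-regular graph has $\lambda_2\le2\sqrt{\Delta-1}+1$ with probability tending to $1$.
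Corollary~\ref{thr} therefore yields the next result, which for large $d$ lowers the degree $501d$ of \cite{KLM2} to $(2+o(1))d$.

\begin{corollary}
Fix $d\ge1000$ and $\Delta\ge2d+60\sqrt{d\log d}$.
Then all but finitely many $\Delta$-regular Ramanujan graphs are $d$-rigid, and a random $\Delta$-regular graph is $d$-rigid with probability tending to $1$ as $n\to\infty$.
\end{corollary}

The examples in Section~\ref{results} fail to be rigid for two reasons: they have too few edges, or they are bipartite with too few vertices.
We expect that the error term and the exponent in our bounds can both be reduced as far as the following statement.

\begin{conjecture}
If $\mu_2\ge2d$ and $n\ge\binom{d+2}{2}$, then $G$ is $d$-rigid.
\end{conjecture}

\end{document}
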